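\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{informal}[theorem]{Informal Theorem}
\newcommand{\E}{\mathbb{E}}

\title{The Price of Monotonicity for\\ Approximately Strategyproof Tournament Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tournament rule picks a champion from the results of a round robin. Three properties are commonly asked of it: an undefeated team wins (Condorcet-consistency), no team gains by throwing matches (monotonicity), and no coalition gains much by fixing its internal matches. There is a Condorcet-consistent rule under which no coalition, of any size, gains more than $2/3$, but that rule is not monotone~\cite{SWZZ20}.

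We show that this defect cannot be repaired. Once there are enough teams, every monotone Condorcet-consistent rule lets some coalition gain more than $0.672$. So protection against individual manipulation conflicts with optimal protection against collusion. We also determine the tradeoff up to a logarithmic factor. If throwing matches may multiply a team's chances by at most $\Gamma$, then the best guarantee against coalitions lies between $2/3+\Omega(1/\Gamma)$ and $2/3+O(\log \Gamma/\Gamma)$. As a further consequence, no monotone rule approximates maximal lotteries with error below $1/80$.

The lower bound rests on a framework that arranges tournaments on a hypercube. The upper bound is attained by an explicit rule that solves one randomly handicapped zero-sum game.
\end{abstract}

\section{Introduction}
Suppose that $n$ teams have all played each other, and an organizer must name a champion, possibly at random. A line of work starting with~\cite{APT09,AK10} asks how well the organizer can combine fairness with good incentives. Fairness is usually taken to mean that the rule is \emph{Condorcet-consistent}: a team that won all of its matches must be the champion.

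Incentives come in two kinds. A single team might lose on purpose, and a rule is \emph{monotone} if this never helps. A group of teams might fix the matches among themselves, and a rule is \emph{$k$-SNM-$\alpha$} if no group of at most $k$ teams can raise its total winning probability by more than $\alpha$ in this way. Condorcet-consistency forces $\alpha>0$, so the goal is the smallest $\alpha$ compatible with Condorcet-consistency and monotonicity (see~\cite{MSS24} for this formulation).

For pairs, monotonicity is free. The optimum among all Condorcet-consistent rules is $1/3$, and a randomly seeded bracket, which is monotone, attains it~\cite{SSW17}. Ding and Weinberg~\cite{DW21} showed that the same bracket stays optimal at every level of uncertainty about the match outcomes, and pointed to larger coalitions as an open direction.

For large coalitions, Schvartzman, Weinberg, Zlatin and Zuo~\cite{SWZZ20} proved that $\alpha=1/2$ is impossible, and gave a rule that is $k$-SNM-$2/3$ for all $k$. They observed that their rule is not monotone. Later work designed monotone rules with weaker guarantees as $k$ grows~\cite{DW22,MSS24}. To our knowledge, no published lower bound separates monotone rules from general ones. Is monotonicity still free when coalitions are large?

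\subsection{Our Results: The Price of Monotonicity}
Our main result answers this question in the negative.

\begin{informal}[See Theorem~\ref{thm:lower}]
For every $\alpha<80/119\approx 0.6723$ there is a $k$ such that no monotone Condorcet-consistent rule is $k$-SNM-$\alpha$. In particular, every monotone Condorcet-consistent rule is strictly more manipulable by large coalitions than the non-monotone rule of~\cite{SWZZ20}.
\end{informal}

The best published lower bound for monotone rules was the bound of $1/2$ just mentioned. Our bound passes the upper bound for general rules, which is what makes it a separation. The separation persists in the probabilistic model of~\cite{DW21} when the uncertainty is small (Corollary~\ref{cor:prob}).

One might hope that a mild violation of monotonicity is enough to get back to $2/3$. Call a rule \emph{$\Gamma$-monotone} if throwing matches multiplies a team's winning probability by at most $\Gamma$. Our second result shows that no finite $\Gamma$ is enough, and finds the rate at which the gap closes.

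\begin{informal}[See Theorems~\ref{thm:lower},~\ref{thm:upper}]
Let $\alpha^*(\Gamma)$ be the best guarantee against coalitions of all sizes among $\Gamma$-monotone Condorcet-consistent rules. Then
$$\frac23+\frac{1}{248\,\Gamma}\;\le\;\alpha^*(\Gamma)\;\le\;\frac23+\frac{2\ln\Gamma}{\Gamma},$$
where the lower bound holds for all $\Gamma\ge1$ and the upper bound for all $\Gamma\geq 30$.
\end{informal}

The conflict is of interest even without coalitions. A \emph{maximal lottery} is a distribution over teams such that no team beats a sample from it with probability above $1/2$. Maximal lotteries are known to fail monotonicity. Corollary~\ref{cor:ml} shows that the failure is robust: it persists when $1/2$ is relaxed to any constant below $1/2+1/80$.

\subsection{Technical Highlights}
Any team can become undefeated by colluding with the teams that beat it. So a $k$-SNM-$\alpha$ rule must give every such coalition probability at least $1-\alpha$. A maximal lottery gives each of them at least $1/2$, so probability $2(1-\alpha)$ spread according to a maximal lottery meets all of these constraints. If that probability is at most $\alpha$, the rest can be kept fixed, out of the reach of manipulators. This is where $2/3$ comes from.

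Our lower bound has two steps. First, we show that the probability spent on these constraints really is exposed to manipulation. We index tournaments by the points of a hypercube. At each point, only teams living in a small ball around it can help with the constraints. Small balls have almost all of their edges on the boundary, so a coalition that moves the tournament to a neighboring point captures nearly all of this probability.

Second, we show that a monotone rule must spend strictly more than $2(1-\alpha)$. We let a random set of teams throw some matches, and design the other teams so that the throwers become the most efficient teams for meeting the constraints. A monotone rule cannot favor the throwers, so it has to pay extra.

For the upper bound, we compute a maximal lottery after giving each team a random handicap. We show that a team's probability is within a factor $O(\Gamma)$ of a quantity measuring how valuable it is to have exclusive access to that team in the underlying game. This quantity is exactly monotone.

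\subsection{Further Related Work}
The closest work is~\cite{SWZZ20}, from which we take two ideas: the constraints imposed by coalitions that can create an undefeated team (Lemma~\ref{lem:necessary}), and mixing a lottery with the uniform distribution (Lemma~\ref{lem:mix}). Among monotone rules, Randomized Death Match is $3$-SNM-$31/60$~\cite{DW22}. The paper~\cite{MSS24} gives a monotone $3$-SNM-$1/2$ rule, and for each $k$ a monotone rule whose guarantee is below $1$ but tends to $1$ with $k$. Other recent work treats multiple prizes~\cite{DFRSW22} and stronger notions of pairwise non-manipulability~\cite{PSX24,DLW26}.

Maximal lotteries were studied in~\cite{Fis84} and, for tournaments, in~\cite{FR92,LLB93}. Approximate maximal lotteries with small support appear in~\cite{CRW25}. Stabilizing an optimizer with random perturbations is familiar from online learning~\cite{KV05}. Our analysis of the perturbed game uses an envelope formula as in~\cite{MS02}, and leave-one-out values in the spirit of VCG payments.

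\subsection{Roadmap}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:framework} develops the hypercube framework, and Section~\ref{sec:lower} uses it to prove the lower bound. Section~\ref{sec:upper} presents and analyzes our rule. Section~\ref{sec:conclusion} lists open problems, and Appendix~\ref{app} contains the routine proofs.

\section{Preliminaries}\label{sec:prelim}
\subsection{Tournament Rule Basics}
\begin{definition}[Tournaments and Rules]
A \emph{tournament} $T$ specifies the winner of the match between every two of $n$ teams. A \emph{tournament rule} $r$ maps each tournament to a distribution over teams. We write $r_v(T)$ for the probability of team $v$, and $r_S(T):=\sum_{v\in S}r_v(T)$. A \emph{Condorcet winner} is a team that beats all others. The rule is \emph{Condorcet-consistent} if $r_v(T)=1$ whenever $v$ is a Condorcet winner of $T$.
\end{definition}

\begin{definition}[Manipulation by Coalitions]
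Tournaments $T,T'$ are \emph{$S$-adjacent} if they differ only in matches between two members of $S$. A rule is \emph{$k$-SNM-$\alpha$} if $r_S(T')-r_S(T)\le\alpha$ whenever $|S|\le k$ and $T,T'$ are $S$-adjacent.
\end{definition}

\begin{definition}[Monotonicity]
Team $v$ \emph{throws matches} from $T$ to $T'$ if $T'$ is obtained from $T$ by turning some of $v$'s wins into losses. For $\Gamma\ge1$, a rule is \emph{$\Gamma$-monotone} if $r_v(T')\le\Gamma\cdot r_v(T)$ whenever $v$ throws matches from $T$ to $T'$. A rule is \emph{monotone} if it is $1$-monotone.
\end{definition}

We let $\alpha^*(\Gamma)$ be the infimum of all $\alpha$ such that, for every $n$, some $\Gamma$-monotone Condorcet-consistent rule on $n$ teams is $k$-SNM-$\alpha$ for all $k$.

\subsection{Condorcet Coalitions}
\begin{definition}[Condorcet Coalition, Score]
The \emph{Condorcet coalition} $K_T(z)$ consists of $z$ and all teams that beat $z$ in $T$. The \emph{score} of a team $x$ against a distribution $Y$ over teams is $\sigma_T(x,Y):=\Pr_{z\sim Y}[x\in K_T(z)]$.
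\end{definition}

So the score is the probability that $x$ beats or equals a sample from $Y$. The next two lemmas connect these coalitions to manipulability, one in each direction.

\begin{lemma}[\cite{SWZZ20}]\label{lem:necessary}
Let $r$ be Condorcet-consistent and $k$-SNM-$\alpha$. If $|K_T(z)|\le k$ for all $z$ in the support of $Y$, then $\sum_x r_x(T)\,\sigma_T(x,Y)\ge1-\alpha$.
\end{lemma}
\begin{proof}
The coalition $K_T(z)$ can make $z$ a Condorcet winner, and then wins with probability $1$. Hence $r_{K_T(z)}(T)\ge1-\alpha$. Now average over $z\sim Y$.
\end{proof}

A \emph{partial rule} $q$ assigns nonnegative weights $q_v(T)$ whose total $|q(T)|$ is at most $1$. The notation $q_S(T)$ and the definition of $\Gamma$-monotonicity carry over. We say that $q$ is \emph{$c$-dominating} if $q_{K_T(z)}(T)\ge c$ for all $T$ and $z$.

\begin{lemma}\label{lem:mix}
Let $q$ be a $c$-dominating partial rule with $c>0$, and let $\lambda:=1/(1+c)$. Let $r$ select the Condorcet winner if there is one, and otherwise set
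$$r_v(T):=\lambda q_v(T)+\frac{1-\lambda|q(T)|}{n}.$$
Then $r$ is $k$-SNM-$\lambda$ for all $k$. If $q$ is $\Gamma$-monotone, and either $|q(T)|=1$ for all $T$ or $\Gamma\ge1+1/c$, then $r$ is $\Gamma$-monotone.
\end{lemma}

The proof is in Appendix~\ref{app:prelim}. Maximal lotteries exist by the minimax theorem and are $1/2$-dominating, so the lemma recovers the $k$-SNM-$2/3$ guarantee of~\cite{SWZZ20}.

\section{Key Framework}\label{sec:framework}
In this section, we turn one tournament into a family of tournaments indexed by a hypercube. Fix an odd integer $L\ge3$, which will be large. Let $R:=2L^3$ and $I:=[R]\times[L]$. We call the elements of $I$ \emph{coordinates} and the elements of $H:=\{0,1\}^I$ \emph{points}. Two points are \emph{close} if they differ in at most $R$ coordinates, and \emph{far} otherwise. A \emph{mark set} is a subset of $I$ containing exactly one coordinate from $\{j\}\times[L]$ for each $j\in[R]$.

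\begin{definition}[Placed Teams]
A team $x$ is \emph{placed} if it has been given a \emph{home} $h_x\in H$ and a mark set $\mu_x$. For $\omega\in H$, let $B(\omega)$ be the set of placed teams whose home is close to $\omega$. A \emph{witness at $\omega$} is a distribution over placed teams with home $\omega$ under which the mark set is uniformly distributed.
\end{definition}

\begin{definition}[Hypercube Family]\label{def:family}
Let $T$ be a tournament on $k$ placed teams, let $n\ge k$, and let $\omega\in H$. The tournament $T^\omega$ contains the placed teams and $n-k$ \emph{bystanders}. Bystanders lose to all placed teams, and have fixed results among themselves. For placed teams $x,z$, let $D$ be the set of coordinates where $h_x$ and $h_z$ differ. Their match is decided as follows, using fixed orders on coordinates and teams.
\begin{enumerate}
\item If $|D|\le R$, the result is the same as in $T$.
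\item If $|D|>R$ and $D\cap\mu_x\cap\mu_z\ne\emptyset$, let $i$ be the first coordinate in this set. The winner is the team whose home agrees with $\omega$ at $i$.
\item Otherwise, the team with more marks in $D$ wins, with ties broken by the fixed order.
\end{enumerate}
\end{definition}

Only the second case depends on $\omega$. The following theorem says that a rule can put little more than $\alpha$ on the ball $B(\omega)$, and yet must satisfy Lemma~\ref{lem:necessary} essentially from that ball alone.

\begin{theorem}\label{thm:framework}
Let $T$ be a tournament on $k$ placed teams, and let $r$ be a Condorcet-consistent $k$-SNM-$\alpha$ rule on $n\ge k$ teams. Then:
\begin{enumerate}
\item[(a)] For uniformly random $\omega\in H$, $\;\E_\omega[r_{B(\omega)}(T^\omega)]\le\alpha+4/L$.
\item[(b)] For every $\omega$ and every witness $Y$ at $\omega$, $\;\sum_{x\in B(\omega)}r_x(T^\omega)\,\sigma_T(x,Y)\ge1-\alpha-1/L$.
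\end{enumerate}
\end{theorem}
\begin{proof}
We start with (a). For $\omega\in H$ and $i\in I$, let $\omega'$ be $\omega$ with coordinate $i$ flipped, and consider the following coalition of placed teams:
$$S:=\{x: i\in\mu_x\}\;\cup\;\{x\in B(\omega): h_x(i)=\omega(i)\}.$$
The tournaments $T^{\omega'}$ and $T^{\omega}$ differ only in matches between two teams marked at $i$, so they are $S$-adjacent. Hence $r_S(T^\omega)-r_S(T^{\omega'})\le\alpha$. We now draw $\omega$ and $i$ uniformly and independently, and bound the two terms separately.

Condition on $\omega$. The home of a team in $B(\omega)$ disagrees with $\omega$ on at most an $R/|I|=1/L$ fraction of the coordinates. So each such team is in $S$ with probability at least $1-1/L$, and
$$\E[r_S(T^\omega)]\ge\E[r_{B(\omega)}(T^\omega)]-1/L.$$
Condition instead on $\omega'$, which leaves $i$ uniform. A team $x$ can be in $S$ for two reasons. The first is that $i\in\mu_x$, which has probability $1/L$. The second requires that $h_x$ differ from $\omega'$ in at most $R+1$ coordinates and that $i$ be one of them, which has probability at most $(R+1)/|I|\le2/L$. So $\E[r_S(T^{\omega'})]\le3/L$, and (a) follows.

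For (b), apply Lemma~\ref{lem:necessary} to $T^\omega$ and $Y$. This is allowed because the Condorcet coalition of a placed team contains no bystanders. Bystanders have score $0$. A team in $B(\omega)$ has the same score in $T^\omega$ as in $T$, since every team in the support of $Y$ has home $\omega$. It remains to show that a placed team $x\notin B(\omega)$ has score at most $1/L$ in $T^\omega$.

Let $D$ be the set where $h_x$ and $\omega$ differ, so $|D|>2L^3$. Let $b:=|D\cap\mu_x|$, and draw $z\sim Y$. In the second case of Definition~\ref{def:family} the winner is $z$. So $x$ can beat $z$ only if
$$D\cap\mu_x\cap\mu_z=\emptyset\qquad\text{and}\qquad|D\cap\mu_z|\le b.$$
If $b\ge L^2$, the first event has probability $(1-1/L)^b\le e^{-L}\le1/L$. Suppose that $b<L^2$. The quantity $|D\cap\mu_z|$ is a sum of independent indicators, one for each $j\in[R]$, with mean $|D|/L>2L^2$. By Chebyshev's inequality, the second event has probability at most $4/(2L^2)\le1/L$.
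\end{proof}

To see how the theorem is used, suppose that all scores in (b) were at most $c$. Then (a) and (b) would give $1-\alpha\le c\,\alpha+O(1/L)$. To get past $\alpha=2/3$ we need $c<1/2$. This cannot hold for every team, because the teams in $Y$ score at least $1/2$ against $Y$ on average. It can hold, however, for the teams that a monotone rule picks on average.

\section{Lower Bounds for Monotone Rules}\label{sec:lower}
\begin{theorem}\label{thm:lower}
Let $\Gamma\ge1$ and
$$\alpha<\frac{110\Gamma-30}{165\Gamma-46}=\frac23+\frac{2}{495\Gamma-138}.$$
There is a $k$ such that, for all $n\ge k$, no $\Gamma$-monotone Condorcet-consistent rule on $n$ teams is $k$-SNM-$\alpha$. In particular, $\alpha^*(1)\ge80/119$.
\end{theorem}

Throughout this section we use the constants
$$g:=\frac1{110\Gamma-30},\qquad \rho:=\frac9{9+11\Gamma},\qquad d_A:=\frac13+10g,\qquad d_B:=\frac13-10g,\qquad \kappa:=\frac{d_B}{5d_A}.$$
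The bound in the theorem equals $1/(3/2-g)$. We have $0<g\le1/80$, and so $d_A\ge1/3$, $d_B\ge5/24$ and $0<\kappa\le1/5$. Since $d_B/d_A=1-6/(11\Gamma)$, we also have
\begin{equation}\label{eq:constants}
\Gamma\cdot\frac\rho{1-\rho}=\frac9{11}\qquad\text{and}\qquad\kappa=\frac15-\frac2{15}\cdot\frac\rho{1-\rho}.
\end{equation}
Let $N$ be a large integer and $s:=\lfloor\rho N-N^{2/3}\rfloor$. We write $o(1)$ for quantities that tend to $0$ as $N\to\infty$ with $L$ and $\Gamma$ fixed, uniformly in everything else.

\subsection{Contenders and Gatekeepers: The Hard Instance}
\begin{definition}[Teams]
A \emph{cell} is a triple consisting of a home, a mark set, and a \emph{label} in $\mathbb{Z}_L$. Each cell contains $N$ teams called \emph{contenders}. A \emph{list} is a set of contenders with exactly $s$ members in every cell. For every list $U$, each cell also contains one \emph{$A$-gatekeeper} and one \emph{$B$-gatekeeper} with list $U$. Every team $x$ inherits the home $h_x$, the mark set $\mu_x$ and the label $\ell_x$ of its cell.
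\end{definition}

For lists $U,V$ and a point $h$, let $\Delta_h(U,V)$ be the fraction of the members of $U$ with home $h$ that are not in $V$. This lies in $[0,1]$ and is symmetric in $U$ and $V$. For gatekeepers $x,z$ with lists $U_x,U_z$, abbreviate $\Delta_x:=\Delta_{h_x}(U_x,U_z)$ and $\Delta_z:=\Delta_{h_z}(U_x,U_z)$. We would like $x$ to beat $z$ with the following frequency $\pi(x,z)$:
$$
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|cc}
 & z\text{ of type }A & z\text{ of type }B\\ \hline
x\text{ of type }A & \dfrac12+\dfrac{\kappa(\Delta_x-\Delta_z)}{2d_A} & \dfrac35-\dfrac{\Delta_x+\Delta_z}{10d_A}\\
x\text{ of type }B & \dfrac25+\dfrac{\Delta_x+\Delta_z}{10d_A} & \dfrac12-\dfrac{\Delta_x-\Delta_z}{10d_B}
\end{array}
$$
The bounds on $d_A,d_B,\kappa$ show that every entry lies in $[0,1]$. Also, $\pi(x,z)+\pi(z,x)=1$, and $\pi$ does not depend on labels. Call the $L$ gatekeepers that share a type, list, home and mark set a \emph{squad}. The labels let us realize $\pi$ with actual match results.

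\begin{lemma}\label{lem:round}
The matches among gatekeepers can be decided so that every gatekeeper $x$ has score at most $\pi(x,z)+1/L$ against the uniform distribution on the squad of any gatekeeper $z$. The matches among contenders can be decided so that every contender has score at most $1/2+1/L$ against any distribution over contenders whose label is uniform.
\end{lemma}

The proof is in Appendix~\ref{app:lower}. The remaining matches depend on which contenders decide to throw.

\begin{definition}[The Tournaments $T_W$]
Let $W$ be any set of contenders. In $T_W$, matches among gatekeepers and among contenders are as in Lemma~\ref{lem:round}, and do not depend on $W$. In addition:
\begin{itemize}
\item An $A$-gatekeeper with list $U$ loses to the contenders in $U$, and beats all other contenders.
\item A $B$-gatekeeper with list $U$ beats the contenders in $U\cap W$, and loses to all other contenders.
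\end{itemize}
\end{definition}

So a contender joins $W$ by throwing its matches against the $B$-gatekeepers that list it. No other match changes.

\subsection{Witnesses That Reward Throwing}
Call $W$ \emph{typical} if it has between $s$ and $s+3N^{2/3}$ members in every cell. For each typical $W$, fix a list $V\subseteq W$. For $\omega\in H$, define $Y_{W,\omega}$ by drawing a uniformly random cell with home $\omega$, and then picking from this cell:
\begin{itemize}
\item with probability $1/5$, a uniformly random contender in $V$;
\item with probability $2/15$, a uniformly random contender outside $V$;
\item with probability $d_A$, the $A$-gatekeeper with list $V$;
\item with probability $d_B$, the $B$-gatekeeper with list $V$.
\end{itemize}
These probabilities sum to $1$, and $Y_{W,\omega}$ is a witness at $\omega$. The next lemma shows that only throwers can score well against it.

\begin{lemma}\label{lem:scores}
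For every set $W$ of contenders, define
$$
c_W(x):=\begin{cases}
1/2+10g&\text{if $x$ is a contender in $W$},\\
1/2-10g&\text{if $x$ is a contender outside $W$},\\
1/2-g&\text{if $x$ is a gatekeeper}.
\end{cases}
$$
If $W$ is typical, then $\sigma_{T_W}(x,Y_{W,\omega})\le c_W(x)+1/L+o(1)$ for all $\omega$ and all placed teams $x$.
\end{lemma}
\begin{proof}
\textbf{Case One: $x$ is a contender.} By Lemma~\ref{lem:round}, the contenders in the witness contribute at most $\frac13(\frac12+\frac1L)$ to the score. If $x\in V$, then also $x\in W$, so $x$ beats the $A$-gatekeepers with list $V$ and loses to the $B$-gatekeepers with list $V$. Its score is at most $\frac16+d_A+\frac1L=\frac12+10g+\frac1L$. If $x\notin V$, both results are reversed, and its score is at most $\frac16+d_B+\frac1L=\frac12-10g+\frac1L$. Either way the claim holds.

In the other two cases, $x$ is a gatekeeper with some list $U$. Write $\Delta:=\Delta_\omega(U,V)$ and $\Delta':=\Delta_{h_x}(U,V)$. For every gatekeeper $z$ in the witness, $\Delta_z=\Delta$ and $\Delta_x=\Delta'$. The gatekeeper part of the witness is a mixture of uniform distributions on squads, so we may compute with $\pi$ at a total cost of $1/L$.

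\medskip\noindent\textbf{Case Two: $x$ is an $A$-gatekeeper.} Among the contenders with home $\omega$, team $x$ beats a $\Delta$ fraction of those in $V$ and a $1-\Delta s/(N-s)$ fraction of those outside $V$. By~\eqref{eq:constants}, contenders contribute
$$\frac\Delta5+\frac2{15}\Big(1-\frac{\Delta s}{N-s}\Big)=\frac2{15}+\kappa\Delta+o(1).$$
Using $d_B/(10d_A)=\kappa/2$, gatekeepers contribute
$$\frac{d_A}2+\frac\kappa2(\Delta'-\Delta)+\frac{3d_B}5-\frac\kappa2(\Delta'+\Delta)=\frac{11}{30}-g-\kappa\Delta.$$
The sum is $\frac12-g+o(1)$.

\medskip\noindent\textbf{Case Three: $x$ is a $B$-gatekeeper.} Among the contenders with home $\omega$, team $x$ beats a $1-\Delta$ fraction of those in $V$. Outside $V$ it can beat only members of $W\setminus V$, which form an $o(1)$ fraction because $W$ is typical. So contenders contribute $(1-\Delta)/5+o(1)$. Gatekeepers contribute
$$\frac{2d_A}5+\frac{\Delta'+\Delta}{10}+\frac{d_B}2-\frac{\Delta'-\Delta}{10}=\frac3{10}-g+\frac\Delta5.$$
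The sum is again $\frac12-g+o(1)$.
\end{proof}

The cancellation of $\Delta$ and $\Delta'$ is the purpose of the table defining $\pi$. The rule sees $W$ and may pick a gatekeeper whose list is tailored to it. But whatever such a gatekeeper gains against the contenders, it gives back against the other gatekeepers.

\subsection{The Separation}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k$ be the total number of contenders and gatekeepers. Suppose that $r$ is a $\Gamma$-monotone, Condorcet-consistent, $k$-SNM-$\alpha$ rule on $n\ge k$ teams. Draw $\omega\in H$ uniformly, and independently put each contender in $W$ with probability $\rho$. The number of cells does not depend on $N$, so by Chebyshev's inequality $W$ is typical with probability $1-o(1)$. Write $r_x$ for the random variable $r_x(T_W^\omega)$.

We first use monotonicity. Fix $\omega$ and a contender $x$. Since far matches do not depend on $W$, team $x$ throws matches from $T^\omega_{W\setminus\{x\}}$ to $T^\omega_{W\cup\{x\}}$. Averaging over the other contenders and using~\eqref{eq:constants},
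$$\E_W[r_x\cdot\mathbf 1(x\in W)]\le\frac9{11}\cdot\E_W[r_x\cdot\mathbf 1(x\notin W)].$$
So at most $9/20$ of $\E_W[r_x]$ comes from the event $x\in W$. As $10g\cdot(\frac9{20}-\frac{11}{20})=-g$, we conclude that
\begin{equation}\label{eq:mono}
\E_W[r_x\,c_W(x)]\le\big(\tfrac12-g\big)\,\E_W[r_x].
\end{equation}
For gatekeepers,~\eqref{eq:mono} holds by the definition of $c_W$. We can now put the pieces together:
\begin{align*}
1-\alpha-\frac2L-o(1)&\le\E_{\omega,W}\Big[\sum_{x\in B(\omega)}r_x\,c_W(x)\Big]\\
&\le\big(\tfrac12-g\big)\cdot\E_{\omega,W}\big[r_{B(\omega)}(T_W^\omega)\big]\\
&\le\big(\tfrac12-g\big)\Big(\alpha+\frac4L\Big).
\end{align*}
The first line combines Theorem~\ref{thm:framework}(b) with Lemma~\ref{lem:scores} for typical $W$; for the other $W$ the sum is nonnegative. The second line is~\eqref{eq:mono}, which applies because $B(\omega)$ does not depend on $W$. The third is Theorem~\ref{thm:framework}(a), applied to each $T_W$.

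Rearranging gives $(\frac32-g)\alpha\ge1-4/L-o(1)$. Since $(\frac32-g)\alpha<1$, this is false once we take $L$ large and then $N$ large. These choices depend only on $\alpha$ and $\Gamma$.
\end{proof}

We record two consequences, both proved in Appendix~\ref{app:lower}. The first does not mention coalitions.

\begin{corollary}\label{cor:ml}
Let $\delta<1/(110\Gamma-30)$. For all large $n$ and every $\Gamma$-monotone rule on $n$ teams, there is a tournament in which some team beats the selected champion with probability greater than $1/2+\delta$. For monotone rules, this holds for every $\delta<1/80$.
\end{corollary}

The second concerns the model of~\cite{DW21}. There, an \emph{$\varepsilon$-bounded} tournament has independent match outcomes with probabilities in $[1/2-\varepsilon,1/2+\varepsilon]$. A coalition may reset the probabilities of its internal matches arbitrarily, and gains are measured in expectation.

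\begin{corollary}\label{cor:prob}
There are $n$ and $\varepsilon_0<1/2$ such that the following holds on $n$ teams for all $\varepsilon\in[\varepsilon_0,1/2]$. Under every monotone Condorcet-consistent rule, some coalition gains more than $0.672$ on some $\varepsilon$-bounded tournament. Under some non-monotone Condorcet-consistent rule, no coalition ever gains more than $2/3$.
\end{corollary}

\section{A Rule with a Nearly Optimal Tradeoff}\label{sec:upper}
We now show that the dependence on $\Gamma$ in Theorem~\ref{thm:lower} is tight up to a logarithm.

\begin{theorem}\label{thm:upper}
For every $\Gamma\ge30$ and every $n$, there is a $\Gamma$-monotone Condorcet-consistent rule on $n$ teams that is $k$-SNM-$(2/3+2\ln\Gamma/\Gamma)$ for all $k$.
\end{theorem}

\subsection{The Handicap Game}
Fix $\eta\in(0,1/2]$. For $t\in[0,1]$, define
$$w(t):=\max\{\eta,\min\{t,1-t\}\},\qquad\varphi(t):=\frac\eta{w(t)}+\frac{\mathbf 1(t<\eta)}\eta,\qquad f(t):=\int_t^1\varphi(u)\,du.$$
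The \emph{handicap} $f$ is nonnegative and decreasing. We will use the following facts:
\begin{equation}\label{eq:f}
f(0)\ge1,\qquad\frac\eta{w(t)}\le\varphi(t)\le\frac{1+\eta}\eta,\qquad\int_0^1f(t)\,dt\le\eta\Big(1+\ln\frac1\eta\Big).
\end{equation}
The first two are immediate. For the third, $w(t)=w(1-t)$ gives
$$\int_0^1f(t)\,dt=\int_0^1t\varphi(t)\,dt=\frac\eta2\int_0^1\frac{dt}{w(t)}+\frac\eta2=\eta\Big(\frac32+\ln\frac1{2\eta}\Big).$$

\begin{definition}[Handicap Game]
Let $T$ be a tournament, and let each team $v$ have a \emph{ticket} $t_v\in[0,1]$. Two players, Max and Min, simultaneously choose a team or pass. If they make the same choice, the base payoff to Max is $1/2$. Otherwise it is $1$ if Max's choice beats Min's and $0$ if not, where every team beats a pass. In addition, Max pays Min $f(t_v)$ for choosing team $v$, and Min pays Max $f(1-t_v)$ for choosing team $v$. Passing is free.
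\end{definition}

Let $\Phi$ be the value of this zero-sum game. Let $P$ and $Q$ be the lexicographically first optimal mixed strategies of Max and Min (any measurable choice would do).

\begin{definition}[Randomized Handicap Lottery]
Draw the tickets independently and uniformly from $[0,1]$. The Randomized Handicap Lottery is the partial rule $q_v(T):=\frac12\E[P_v+Q_v]$.
\end{definition}

In other words, we draw tickets, solve the game, and take the choice of a random player. Handicaps are small on average, so the result is close to a maximal lottery.

\begin{lemma}\label{lem:dominating}
The Randomized Handicap Lottery is $c$-dominating for $c=\frac12-\eta(1+\ln\frac1\eta)$.
\end{lemma}
\begin{proof}
Fix the tickets and a team $z$, and let $K:=K_T(z)$. Strategy $P$ earns at least $\Phi$ when Min chooses $z$, and $Q$ concedes at most $\Phi$ when Max chooses $z$. As handicaps are nonnegative,
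$$\sum_{v\in K}P_v+f(1-t_z)\;\ge\;\Phi\;\ge\;1-\sum_{v\in K}Q_v-f(t_z).$$
So $\sum_{v\in K}(P_v+Q_v)\ge1-f(t_z)-f(1-t_z)$. Take expectations and apply~\eqref{eq:f}.
\end{proof}

\subsection{Exclusive Access: Bounding Gains from Throwing}
Fix a team $v$ and the tickets of all other teams. We view $\Phi$, $P_v$ and $Q_v$ as functions of $t:=t_v$. The following envelope formula is standard (compare~\cite{MS02}), and we prove it in Appendix~\ref{app:upper}.

\begin{lemma}\label{lem:envelope}
$\Phi$ is Lipschitz in $t$, and $\Phi'(t)=P_v(t)\varphi(t)+Q_v(t)\varphi(1-t)$ for almost every $t$.
\end{lemma}

We compare the game with three variants. Let $\Phi^+(t)$ be the value when Min may not choose $v$, and $\Phi^-(t)$ the value when Max may not choose $v$. Let $\Phi^0$ be the value when neither may, which does not depend on $t$.

\begin{lemma}\label{lem:access}
The following hold.
\begin{enumerate}
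\item[(a)] $|\Phi(t)-\Phi^0|\le\Phi^+(t)-\Phi^-(t)\le P_v(t)+Q_v(t)$.
\item[(b)] $\Phi(1)=\Phi^+(1)$ and $\Phi(0)=\Phi^-(0)$.
\item[(c)] When $v$ throws matches, $\Phi^+(t)$ does not increase and $\Phi^-(t)$ does not decrease.
\end{enumerate}
\end{lemma}
\begin{proof}
Removing an option cannot help a player, so both $\Phi(t)$ and $\Phi^0$ lie in $[\Phi^-(t),\Phi^+(t)]$. Switching from $v$ to a pass costs a player at most $1$ against any opposing choice. Moving the weight $P_v(t)$ to a pass thus shows $\Phi^-(t)\ge\Phi(t)-P_v(t)$. Likewise $\Phi^+(t)\le\Phi(t)+Q_v(t)$. This proves (a).

At $t=1$, Min pays $f(0)\ge1$ for choosing $v$, so passing is always at least as good. The same holds for Max at $t=0$, which proves (b).

In the game defining $\Phi^+$, only Max can choose $v$, so extra losses for $v$ can only lower the payoffs. In the game defining $\Phi^-$, only Min can choose $v$, so they can only raise the payoffs. This proves (c).
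\end{proof}

\begin{lemma}\label{lem:approxmono}
The Randomized Handicap Lottery is $(3/\eta)$-monotone.
\end{lemma}
\begin{proof}
With $v$ and the other tickets still fixed, define
\begin{align*}
Z(T)&:=\int_0^1\big(P_v(t)+Q_v(t)\big)\,dt,\\
M(T)&:=\eta\big(\Phi^+(1)-\Phi^-(0)\big)+\int_0^1\big(\Phi^+(t)-\Phi^-(t)\big)\,dt.
\end{align*}
Then $2q_v(T)$ is the expectation of $Z(T)$ over the other tickets. By Lemma~\ref{lem:access}(c), $M$ does not increase when $v$ throws matches. We claim that $\eta Z\le M\le3Z$. For the first inequality,
\begin{align*}
\eta Z&\le\int_0^1w(t)\Phi'(t)\,dt\\
&=\eta\big(\Phi(1)-\Phi(0)\big)-\int_0^1w'(t)\big(\Phi(t)-\Phi^0\big)\,dt\\
&\le M.
\end{align*}
The first line uses Lemma~\ref{lem:envelope}, the bound $w\varphi\ge\eta$, and $w(t)=w(1-t)$. The second integrates by parts, using $w(0)=w(1)=\eta$. The third uses $|w'|\le1$ and Lemma~\ref{lem:access}(a,b).

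For the second inequality, Lemma~\ref{lem:access}(b) shows that the first term of $M$ equals $\eta\int_0^1\Phi'(t)\,dt$. This is at most $(1+\eta)Z$ by Lemma~\ref{lem:envelope} and~\eqref{eq:f}. The second term of $M$ is at most $Z$ by Lemma~\ref{lem:access}(a).

Now suppose that $v$ throws matches from $T$ to $T'$. Then $\eta Z(T')\le M(T')\le M(T)\le3Z(T)$, and averaging over the other tickets completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $\eta:=3/\Gamma$, and let $\delta:=3\ln\Gamma/\Gamma$. Since $\ln3>1$, we have $\eta(1+\ln\frac1\eta)\le\delta$. By Lemmas~\ref{lem:dominating} and~\ref{lem:approxmono}, the Randomized Handicap Lottery is $\Gamma$-monotone and $c$-dominating for $c:=1/2-\delta$. As $\Gamma\ge30$, we have $c>1/7$, and so $\Gamma\ge1+1/c$. Lemma~\ref{lem:mix} now gives a $\Gamma$-monotone Condorcet-consistent rule that is $k$-SNM-$\lambda$ for all $k$, where
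$$\lambda=\frac2{3-2\delta}=\frac23+\frac{4\delta}{3(3-2\delta)}\le\frac23+\frac{2\delta}3=\frac23+\frac{2\ln\Gamma}\Gamma.\qedhere$$
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}
Against large coalitions, monotonicity has a price. No monotone Condorcet-consistent rule matches the guarantee of $2/3$. A rule that comes within $\delta$ of it must let some team multiply its chances by $\Omega(1/\delta)$ by throwing matches, and a factor of $O(\log(1/\delta)/\delta)$ suffices.

Two kinds of questions remain. The first concerns the exact price. We have not determined $\alpha^*(1)$, and we have no reason to believe that $80/119$ is tight. We also do not know whether the logarithm in Theorem~\ref{thm:upper} is needed.

The second concerns coalition size. Monotonicity is free for $k=2$~\cite{SSW17,DW21}, while our instance needs an astronomically large $k$. What is the smallest $k$ at which monotone rules fall behind? In the probabilistic model, how much uncertainty is needed to make the gap disappear?

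\appendix
\section{Omitted Proofs}\label{app}
\subsection{Omitted Proofs from Section~\ref{sec:prelim}}\label{app:prelim}
\begin{proof}[Proof of Lemma~\ref{lem:mix}]
Let $T,T'$ be $S$-adjacent. If $T$ has a Condorcet winner, then either it is in $S$ and $r_S(T)=1$, or it is still a Condorcet winner in $T'$ and $r_S(T')=0$. In both cases $S$ gains nothing. If only $T'$ has a Condorcet winner $z$, then $K_T(z)\subseteq S$, so $r_S(T)\ge\lambda c=1-\lambda$. If neither has one, then $r(T)$ and $r(T')$ both give every team at least $(1-\lambda)/n$, so their total variation distance is at most $\lambda$. In every case the gain is at most $\lambda$.

Now suppose that $v$ throws matches from $T$ to $T'\ne T$. If $v$ is a Condorcet winner of $T$, then $r_v(T)=1$. If another team is a Condorcet winner of either tournament, then it is one of $T'$, and $r_v(T')=0$. Otherwise neither tournament has a Condorcet winner. The term $\lambda q_v$ then grows by a factor of at most $\Gamma$. The term $(1-\lambda|q|)/n$ is unchanged if $|q|$ is always $1$, and in general grows by a factor of at most $1/(1-\lambda)=1+1/c$.
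\end{proof}

\subsection{Omitted Proofs from Section~\ref{sec:lower}}\label{app:lower}
\begin{proof}[Proof of Lemma~\ref{lem:round}]
For two contenders, or two gatekeepers in the same squad, let $x$ beat $z$ if $\ell_z-\ell_x\in\{1,\dots,(L-1)/2\}$ in $\mathbb{Z}_L$. Decide matches between contenders with equal labels arbitrarily. Against an opponent with a uniform label, the score is then at most $(L+1)/(2L)\le1/2+1/L$. This handles contenders, and also a gatekeeper's own squad, where $\pi=1/2$.

Next, order the squads. If the squad of $x$ precedes that of $z$, let $x$ beat $z$ exactly when the residue of $\ell_x+\ell_z$ in $\{0,\dots,L-1\}$ is less than $L\pi(x,z)$. Then $x$ beats a $\lceil L\pi(x,z)\rceil/L\le\pi(x,z)+1/L$ fraction of the squad of $z$. In the other direction, $z$ beats a $1-\lceil L\pi(x,z)\rceil/L\le\pi(z,x)$ fraction of the squad of $x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ml}]
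Suppose that $q$ is a $\Gamma$-monotone rule under which no team ever beats the champion with probability greater than $1/2+\delta$. Then $q$ is $(1/2-\delta)$-dominating. By Lemma~\ref{lem:mix}, some $\Gamma$-monotone Condorcet-consistent rule is $k$-SNM-$\lambda$ for all $k$, where $\lambda=1/(3/2-\delta)<1/(3/2-g)$. For large $n$, this contradicts Theorem~\ref{thm:lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prob}]
Let $n$ be the value of $k$ given by Theorem~\ref{thm:lower} for $\Gamma=1$ and $\alpha=0.6721$. Choose $\varepsilon_0<1/2$ with $n^2(1/2-\varepsilon_0)\le0.0001$. For any monotone Condorcet-consistent rule, there are $S$-adjacent tournaments $T,T'$ on which $S$ gains more than $0.6721$. Consider the $\varepsilon$-bounded tournament in which each match follows $T$ with probability $1/2+\varepsilon$, and let $S$ set its internal matches as in $T'$. The outcomes before and after manipulation equal $T$ and $T'$ respectively, each except with probability at most $\binom n2(1/2-\varepsilon)$. So $S$ still gains more than $0.672$.

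For the second claim, apply Lemma~\ref{lem:mix} to maximal lotteries. The outcomes before and after any manipulation by $S$ can be coupled so that they are always $S$-adjacent. Hence the expected gain is at most $2/3$. By the first claim, this rule is not monotone.
\end{proof}

\subsection{Omitted Proofs from Section~\ref{sec:upper}}\label{app:upper}
\begin{proof}[Proof of Lemma~\ref{lem:envelope}]
Let $t<t'$, and put $F:=f(t)-f(t')$ and $G:=f(1-t')-f(1-t)$. Both are nonnegative and $O(t'-t)$. Raising the ticket of $v$ from $t$ to $t'$ raises the payoff of any pair of mixed strategies by $F$ times Max's weight on $v$, plus $G$ times Min's weight on $v$.

The pair $(P(t),Q(t'))$ has payoff at least $\Phi(t)$ at $t$, and at most $\Phi(t')$ at $t'$. The pair $(P(t'),Q(t))$ has payoff at most $\Phi(t)$ at $t$, and at least $\Phi(t')$ at $t'$. Therefore
$$P_v(t)\,F+Q_v(t')\,G\;\le\;\Phi(t')-\Phi(t)\;\le\;P_v(t')\,F+Q_v(t)\,G,$$
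and $\Phi$ is Lipschitz. For almost every $t$, the function $\Phi$ is differentiable at $t$, the function $\varphi$ is continuous at $t$ and $1-t$, and $t$ is a Lebesgue point of the bounded measurable function $(P_v,Q_v)$. At such a $t$, there is a sequence $t'\downarrow t$ along which $(P_v(t'),Q_v(t'))\to(P_v(t),Q_v(t))$. Dividing by $t'-t$ and passing to the limit along this sequence gives the formula.
\end{proof}

\end{document}
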